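\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,natbib,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Linf}{\underline{L}}

\begin{document}

\title[Large deviations for the stable excursion: a short proof]
{A short proof of the large deviation principle for the normalized
excursion of a stable L\'evy process without negative jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
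We give a short proof of the theorem of Dort, Goldschmidt and Miermont on
the large deviations, in the Skorokhod M1$'$ topology, of the normalized
excursion of a spectrally positive $\alpha$-stable process, $1<\alpha<2$.
The excursion is read off the unconditioned process, and the only
probabilistic estimates needed are Doob's inequality and Cram\'er's theorem
on the real line.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $1<\alpha<2$, and $L=(L_t,t\ge0)$ is the spectrally positive
$\alpha$-stable L\'evy process normalized by
$$\bE[e^{-\lambda L_t}]=e^{t\lambda^\alpha},\qquad \lambda,t\ge 0 .$$
We write $\alpha'=\alpha/(\alpha-1)$ and
$c_\alpha=(\alpha-1)/\alpha^{\alpha'}$. If $x_+$ and $x_-$ denote the
positive and negative parts of $x$, then
\begin{equation}\label{eq:legendre}
\sup_{\lambda\ge0}\,(\lambda x-\lambda^\alpha)=c_\alpha (x_+)^{\alpha'},
\qquad x\in\R .
\end{equation}
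The purpose of this note is to give a simple proof of the large deviation
principle (LDP) obtained by \citet{DGM} for the normalized excursion of $L$.

Sample path LDPs go back to \citet{Schilder} for Brownian motion, and to
\citet{LS} for L\'evy processes with exponential moments. An excursion does
not have independent increments, and this can be dealt with in several
ways. \citet{DGM} follow the route taken by \citet{Serlet} in the Brownian
case, and compute with the finite-dimensional densities. This calls for
estimates on the stable density, on the killed semigroup and on the entrance
law of It\^o's measure. They then pass from finite-dimensional marginals to a
weak topology, which involves identifying a supremum over subdivisions with
the rate function. Finally, they prove exponential tightness by a chaining
argument, with a separate treatment of the end of the excursion. We know of
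no other proof of their theorem. For the Brownian excursion,
\citet[Appendix]{LeGall} has recently sketched a short argument, which
starts from the LDP for the bridge and uses the Vervaat transformation.

We take a third way, which involves neither densities nor bridges. The
excursion of $L$ straddling a fixed time is, after rescaling, a normalized
excursion independent of its duration. All estimates can therefore be made
on $L$ itself.

\subsection{Main result}

Let $\ex=(\ex_t,0\le t\le1)$ be the normalized excursion of $L$ above its
running infimum. It is a random element of the space $\D[0,1]$ of real
c\`adl\`ag functions, which we equip with the M1$'$ distance $\dist$
recalled in Section~\ref{sec:M1}. When $f\in\D[0,1]$ has bounded variation,
we write $f=f_\uparrow-f_\downarrow$ for its Jordan decomposition: the two
terms are non-decreasing, their Stieltjes measures on $(0,1]$ are mutually
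singular, and $f_\uparrow(0)=0$. We set
$$I_\ex(f)=c_\alpha\int_0^1 f_\downarrow'(s)^{\alpha'}\dd s$$
if $f\ge0$, $f(1)=0$, $f$ has bounded variation and $f_\downarrow$ is
absolutely continuous, and $I_\ex(f)=\infty$ otherwise. The value $f(0)$ is
allowed to be positive.

\begin{theorem}[{\citealp[Theorem 1.2]{DGM}}]\label{thm:main}
As $\eps\downarrow0$, the laws of $\eps\ex$ satisfy the LDP in
$(\D[0,1],\dist)$ with speed $\eps^{-\alpha'}$ and good rate function
$I_\ex$. That is, the level sets $K_c=\{I_\ex\le c\}$, $0\le c<\infty$, are
compact, and for every closed set $F$ and every open set $G$,
\begin{align}
\limsup_{\eps\downarrow0}\eps^{\alpha'}\log\bP(\eps\ex\in F)
&\le-\inf_F I_\ex,\label{eq:upper}\\
\liminf_{\eps\downarrow0}\eps^{\alpha'}\log\bP(\eps\ex\in G)
&\ge-\inf_G I_\ex.\label{eq:lower}
\end{align}
\end{theorem}

The same paper contains a companion result for bridges, which we do not
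discuss.

\subsection{Outline of the proof and organization of the paper}

Cut time into cells of length $1/n$, and let $D_k$ be the largest fall of
$L$ within the $k$-th cell. These variables are independent, and Doob's
inequality bounds their tails with the sharp constant $c_\alpha$. Adding to
$L$ the piecewise linear function that gains $D_k$ on the $k$-th cell makes
the path almost non-decreasing. This exhibits a function in a level set of
$I_\ex$ which is uniformly close to $\eps\ex$, and the upper bound follows
at once for all closed sets, with no tightness argument.

For the lower bound, Cram\'er's theorem gives the cost of keeping $\eps L$
near a continuous function at the grid points, and the bound on the $D_k$
keeps it there in between. If this function is an excursion followed by a
gentle descent, then $\eps L$ is forced to make nearly the same excursion.

Working with tubes around paths and with neighborhoods of level sets is the
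classical scheme of \citet[Chapter 3]{FW}. The observation that only the
downward increments need to be controlled is already central in \citet{DGM}.

Section~\ref{sec:prelim} recalls the construction of $\ex$ and proves the
deterministic facts that we need, including the compactness of $K_c$.
Section~\ref{sec:free} contains the estimates on $L$, and
Section~\ref{sec:proof} deduces \eqref{eq:upper} and \eqref{eq:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The excursion straddling a fixed time}

We refer to \citet[Chapters IV and VI--VIII]{Bertoin} for the basic facts in
this paragraph. Let $\Linf_t=\inf_{s\le t}L_s$. The continuous process
$-\Linf$ is a local time at $0$ for $L-\Linf$. Describe an excursion
$\omega$ by its duration $z$ and its shape
$(z^{-1/\alpha}\omega_{zt},0\le t\le1)$. By scaling, It\^o's measure is then
a product $\nu\otimes Q$, where $\nu(\mathrm{d}z)$ is a positive multiple of
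$z^{-1-1/\alpha}\dd z$. The probability measure $Q$ is, by definition, the
law of the normalized excursion. Almost surely, the time $1/2$ belongs to a
bounded excursion interval $(g,d)$ of $L-\Linf$, and
\begin{equation}\label{eq:gd}
L_g=L_d=\Linf_{1/2}\le 0,\qquad L_t\ge L_g\quad\text{for }t\in[g,d].
\end{equation}

From now on we set $\zeta=d-g$ and
\begin{equation}\label{eq:ex}
\ex_t=\zeta^{-1/\alpha}(L_{g+\zeta t}-L_g),\qquad 0\le t\le1 .
\end{equation}
This is justified by the following well-known fact; see \citet{Chaumont}.

\begin{lemma}\label{lem:straddle}
The process \eqref{eq:ex} has law $Q$ and is independent of $\zeta$.
Moreover, $\bP(1\le\zeta\le3/2)>0$.
\end{lemma}

\begin{proof}
An excursion starting at time $s<1/2$ straddles $1/2$ if and only if its
duration exceeds $1/2-s$. By the compensation formula, for measurable $A$
and $B$,
$$\bP(\ex\in A,\zeta\in B)
=Q(A)\,\bE\Big[\int_0^{1/2}\nu\big(B\cap(\tfrac12-s,\infty)\big)
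\dd(-\Linf_s)\Big].$$
Taking for $A$ the whole space identifies the last factor as
$\bP(\zeta\in B)$. For $B=[1,3/2]$ it equals $\nu(B)\,\bE[-\Linf_{1/2}]>0$.
\end{proof}

\subsection{The M1$'$ topology and the rate function}\label{sec:M1}

For $f\in\D[0,1]$ put $f(0-)=0$. Let $\Gamma_0(f)$ be the union over
$t\in[0,1]$ of the vertical segments from $(t,f(t-))$ to $(t,f(t))$, ordered
first by $t$ and then along each segment. A \emph{parametric representation}
of $f$ is an increasing bijection $(\tau,x):[0,1]\to\Gamma_0(f)$. Writing
$\|\cdot\|$ for the supremum norm, $\dist(f_1,f_2)$ is the infimum of
$\|\tau_1-\tau_2\|\vee\|x_1-x_2\|$ over all parametric representations
$(\tau_i,x_i)$ of $f_i$. On functions vanishing at $0$ this is the usual M1
distance,\footnote{That distance is often defined with non-decreasing
surjections instead of bijections. The infimum is the same, since a
non-decreasing surjection of $[0,1]$ onto itself is a uniform limit of
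increasing bijections.} which is dominated by the uniform distance
\citep[Theorem 12.3.2]{Whitt}:
\begin{equation}\label{eq:unif}
\dist(f_1,f_2)\le\|f_1-f_2\|\qquad\text{if }f_1(0)=f_2(0)=0 .
\end{equation}

Call a pair $(u,h)$ of non-decreasing functions in $\D[0,1]$
\emph{admissible} if $h$ is absolutely continuous and
$$h(0)=0,\qquad u\ge h,\qquad u(1)=h(1).$$
For such a pair, $f=u-h$ is nonnegative and vanishes at $1$, and
$\mathrm{d}f_\downarrow\le\mathrm{d}h$ by the minimality of the Jordan
decomposition. Hence
\begin{equation}\label{eq:energy}
I_\ex(u-h)\le\En(h):=c_\alpha\int_0^1h'(s)^{\alpha'}\dd s .
\end{equation}
Conversely, if $I_\ex(f)<\infty$, then $h=f_\downarrow-f_\downarrow(0)$ and
$u=f+h$ form an admissible pair with $\En(h)=I_\ex(f)$. We call it the
\emph{minimal pair} of $f$.

The next lemma is a variant of the classical description of M1 convergence
for monotone functions. Its proof uses the fact that pointwise convergence
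of monotone functions on $[0,1]$ to a continuous limit is uniform.

\begin{lemma}\label{lem:conv}
Let $(u_n,h_n)$ and $(u,h)$ be admissible pairs. If $h_n\to h$ pointwise, and
$u_n\to u$ on a dense subset of $[0,1]$, then $\dist(u_n-h_n,u-h)\to0$.
\end{lemma}

\begin{proof}
Let $f=u-h$, $\ell=1+u(1)$ and $V(t)=(t+u(t))/\ell$, with $V(0-)=0$. Since
$V$ is a strictly increasing distribution function on $[0,1]$, its inverse
$\tau(r)=\min\{t\in[0,1]:V(t)\ge r\}$ is continuous, and $\tau(r)=t$ exactly
when $r\in[V(t-),V(t)]$. As $r$ runs through this interval,
$$x(r)=\ell r-\tau(r)-h(\tau(r))$$
increases linearly from $f(t-)$ to $f(t)$. So $(\tau,x)$ is a parametric
representation of $f$. Define $\ell_n,V_n,\tau_n,x_n$ in the same way from
$(u_n,h_n)$. Then $\ell_n=1+h_n(1)\to\ell$, so $V_n\to V$ on a dense set. As
$V$ is strictly increasing, this gives $\tau_n\to\tau$ pointwise. By
monotonicity, $\tau_n\to\tau$ and $h_n\to h$ uniformly, and hence $x_n\to x$
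uniformly.
\end{proof}

\begin{lemma}\label{lem:good}
For every $c\in[0,\infty)$, the set $K_c$ is compact in $(\D[0,1],\dist)$.
\end{lemma}

\begin{proof}
Let $f_n\in K_c$ have minimal pairs $(u_n,h_n)$. Along a subsequence, $h_n'$
converges weakly in $\mathbb{L}^{\alpha'}[0,1]$ to some $v\ge0$. Then
$h_n(t)\to h(t):=\int_0^tv(s)\dd s$ for every $t$, and $\En(h)\le c$. Now
$h_n\le u_n\le h_n(1)$. By Helly's theorem, a further subsequence of $(u_n)$
converges on a dense set to a non-decreasing right-continuous function $u$
on $[0,1)$, and $h\le u\le h(1)$. Setting $u(1)=h(1)$ makes $(u,h)$
admissible. Along this subsequence $f_n\to u-h$ by Lemma~\ref{lem:conv}, and
$u-h\in K_c$ by \eqref{eq:energy}.
\end{proof}

Say that $f$ is \emph{regular} if it is continuous, vanishes at $0$ and $1$,
and is positive on $(0,1)$.

\begin{lemma}\label{lem:regular}
If $I_\ex(f)<\infty$, there are regular functions $f_n$ such that
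$\dist(f_n,f)\to0$ and $\limsup_nI_\ex(f_n)\le I_\ex(f)$.
\end{lemma}

\begin{proof}
Let $(u,h)$ be the minimal pair of $f$, and set
$$u_n(t)=\min\Big\{h(t)+nt,\ n\int_t^{t+1/n}u(s\wedge1)\dd s\Big\}+\frac tn,
\qquad h_n(t)=h(t)+\frac{t^2}n .$$
The minimum is continuous and non-decreasing in $t$. It is at least $h(t)$,
with equality at $t=0$ and $t=1$, and it tends to $u(t)$ for every $t>0$.
Thus $(u_n,h_n)$ is admissible and $f_n=u_n-h_n$ is regular. Since
$\En(h_n)\to\En(h)$, we conclude by Lemma~\ref{lem:conv} and
\eqref{eq:energy}.
\end{proof}

\section{Estimates for the unconditioned process}\label{sec:free}

\subsection{The largest fall}

\begin{lemma}\label{lem:fall}
The variable $D=\sup_{0\le s\le t\le1}(L_s-L_t)$ satisfies
$\bP(D\ge x)\le16\exp(-c_\alpha x^{\alpha'})$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Let $\lambda\ge0$ and $R_t=\sup_{s\le t}L_s-L_t$, so that
$D=\sup_{t\le1}R_t$. By time reversal, $R_t$ has the law of $-\Linf_t$.
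Doob's $\mathbb{L}^2$ inequality for the submartingale $e^{-\lambda L_t/2}$
therefore gives
$$\bE[e^{\lambda R_t}]=\bE[e^{-\lambda\Linf_t}]\le4e^{t\lambda^\alpha}.$$
For $s\le t$ we have $R_t\ge R_s-(L_t-L_s)$. The increment $L_t-L_s$ is
independent of the past at time $s$, and
$\bE[e^{-\lambda(L_t-L_s)/2}]\ge1$. So $e^{\lambda R_t/2}$ is a
submartingale as well, and Doob's inequality now gives
$\bE[e^{\lambda D}]\le4\,\bE[e^{\lambda R_1}]\le16e^{\lambda^\alpha}$. The
result follows from Markov's inequality and \eqref{eq:legendre}.
\end{proof}

Given $n\ge1$, we cut $[0,2]$ into the \emph{cells} $[t_{k-1},t_k]$,
$1\le k\le2n$, where $t_k=k/n$. We set
$$D_k=\sup_{t_{k-1}\le s\le t\le t_k}(L_s-L_t),\qquad
S_n=c_\alpha\sum_{k=1}^{2n}(n^{1/\alpha}D_k)^{\alpha'}
=\frac{c_\alpha}{n}\sum_{k=1}^{2n}(nD_k)^{\alpha'} .$$

\begin{lemma}\label{lem:event}
Let $c,\delta>0$. For every sufficiently large fixed $n$, the events
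$\Omega_\eps=\{\eps^{\alpha'}S_n\le c\}$, $\eps>0$, satisfy
$$\max_k\eps D_k\le\delta\ \text{ on }\Omega_\eps,\qquad\text{and}\qquad
\limsup_{\eps\downarrow0}\eps^{\alpha'}
\log\bP(\Omega_\eps^{\mathrm c})\le-c .$$
\end{lemma}

\begin{proof}
On $\Omega_\eps$ we have $\eps D_k\le(c/c_\alpha)^{1/\alpha'}n^{-1/\alpha}$,
which proves the first claim. By scaling, $S_n$ is a sum of $2n$ independent
copies of $Z=c_\alpha D^{\alpha'}$, and $\bP(Z\ge z)\le16e^{-z}$ by
Lemma~\ref{lem:fall}. So for $0<\theta<1$ we have
$\bE[e^{\theta Z}]<\infty$, and
$$\bP(\Omega_\eps^{\mathrm c})\le
\bE[e^{\theta Z}]^{2n}\exp(-\theta c\,\eps^{-\alpha'}).$$
Let $\eps\downarrow0$ and then $\theta\uparrow1$.
\end{proof}

\subsection{Following a continuous path}

The lower bound in Cram\'er's theorem on $\R$ holds with no moment
assumption \citep[Theorem 2.2.3]{DZ}. It says that the mean $\bar X_m$ of
$m$ independent copies of a real variable $X$ satisfies, for all $x\in\R$
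and $\rho>0$,
$$\liminf_{m\to\infty}\frac1m\log\bP(|\bar X_m-x|<\rho)
\ge-\sup_{\lambda\in\R}\big(\lambda x-\log\bE[e^{\lambda X}]\big).$$
Take $X=L_{1/n}$. Its right tail is heavy, so
$\bE[e^{\lambda X}]=\infty$ for $\lambda>0$, and by \eqref{eq:legendre} the
supremum equals $\frac{c_\alpha}{n}(nx_-)^{\alpha'}$. Take also
$m=\lfloor\eps^{-\alpha'}\rfloor$. By scaling, $\eps L_{1/n}$ has the law of
$\eps m^{1/\alpha'}\bar X_m$, and $\eps m^{1/\alpha'}\to1$. Consequently,
for all $x\in\R$ and $\rho>0$,
\begin{equation}\label{eq:cramer}
\liminf_{\eps\downarrow0}\eps^{\alpha'}\log\bP(|\eps L_{1/n}-x|<\rho)
\ge-\frac{c_\alpha}{n}(nx_-)^{\alpha'} .
\end{equation}

\begin{proposition}\label{prop:tube}
Let $\varphi:[0,2]\to\R$ be continuous with $\varphi(0)=0$. Let $h$ be a
non-decreasing absolutely continuous function on $[0,2]$ such that
$\varphi+h$ is non-decreasing and
$J=c_\alpha\int_0^2h'(s)^{\alpha'}\dd s<\infty$. Then for every $\eta>0$,
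$$\liminf_{\eps\downarrow0}\eps^{\alpha'}
\log\bP\Big(\sup_{0\le t\le2}|\eps L_t-\varphi(t)|\le\eta\Big)\ge-J .$$
\end{proposition}

\begin{proof}
Let $\delta=\eta/3$ and $c>J$. Fix $n$ so large that Lemma~\ref{lem:event}
applies and that $\varphi$ oscillates by at most $\delta$ on each cell. Put
$x_k=\varphi(t_k)-\varphi(t_{k-1})$, and note that
$(x_k)_-\le h(t_k)-h(t_{k-1})$. Let $A_\eps$ be the event that
$|\eps(L_{t_k}-L_{t_{k-1}})-x_k|<\delta/(2n)$ for all $1\le k\le 2n$. By
independence, \eqref{eq:cramer} and Jensen's inequality,
$$\liminf_{\eps\downarrow0}\eps^{\alpha'}\log\bP(A_\eps)
\ge-\frac{c_\alpha}{n}\sum_{k=1}^{2n}
\Big(n\int_{t_{k-1}}^{t_k}h'(s)\dd s\Big)^{\alpha'}\ge-J .$$
Since $c>J$, the same lower bound holds for $A_\eps\cap\Omega_\eps$. On this
event, $|\eps L-\varphi|\le\delta$ at every grid point, and
$$\eps L_{t_{k-1}}-\delta\le\eps L_t\le\eps L_{t_k}+\delta
\qquad\text{for }t\in[t_{k-1},t_k],$$
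because $\eps D_k\le\delta$. Hence $|\eps L-\varphi|\le3\delta$ on $[0,2]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The level sets are compact by Lemma~\ref{lem:good}, so only the two bounds
remain.

\subsection{The upper bound}

Let $F$ be closed. We may assume that $F$ is non-empty and that
$\inf_FI_\ex>0$. Fix $0<c<\inf_FI_\ex$. The compact set $K_c$ is disjoint
from $F$, so $\dist(F,K_c)>2\delta$ for some $\delta>0$. Take $n$ and
$\Omega_\eps$ as in Lemma~\ref{lem:event}. We claim that
\begin{equation}\label{eq:claim}
\dist(\eps\ex,K_c)\le2\delta
\qquad\text{on }\Omega_\eps\cap\{1\le\zeta\le3/2\}.
\end{equation}
Given this, the independence in Lemma~\ref{lem:straddle} yields
$$\bP(\eps\ex\in F)\,\bP(1\le\zeta\le3/2)\le\bP(\Omega_\eps^{\mathrm c}).$$
The second factor is a positive constant, so \eqref{eq:upper} follows from
Lemma~\ref{lem:event} on letting $c\uparrow\inf_FI_\ex$.

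To prove \eqref{eq:claim}, let $H$ be the continuous function on $[0,2]$
with $H(0)=0$ and slope $nD_k$ on the $k$-th cell. Then
$c_\alpha\int_0^2H'(s)^{\alpha'}\dd s=S_n$, and
\begin{equation}\label{eq:almost}
L_s+H(s)\le L_t+H(t)+2\max_kD_k,\qquad 0\le s\le t\le2 .
\end{equation}
Indeed, cut $[s,t]$ at the grid points. Across a complete cell, $L$ loses at
most $D_k$ and $H$ gains exactly $D_k$. There are at most two other pieces,
and across each of them $L+H$ loses at most $\max_kD_k$.

Now work on the event in \eqref{eq:claim}. Since $g<1/2$, we have
$[g,d]\subset[0,2]$, and we may define, for $t\in[0,1]$,
$$h(t)=\eps\zeta^{-1/\alpha}\big(H(g+\zeta t)-H(g)\big),\qquad
y(t)=\eps\ex_t+h(t),\qquad u(t)=\inf_{t\le r\le1}y(r).$$
The function $u$ is non-decreasing, and it is right-continuous because $y$
is. Since $\ex\ge0$ and $h$ is non-decreasing, $h\le u\le y$. In particular
$u=h$ at $0$ and at $1$. So $(u,h)$ is admissible. Moreover,
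$h'(t)=\eps\zeta^{1/\alpha'}H'(g+\zeta t)$, so that
$$\En(h)=\eps^{\alpha'}c_\alpha\int_g^dH'(s)^{\alpha'}\dd s
\le\eps^{\alpha'}S_n\le c,$$
and $u-h\in K_c$ by \eqref{eq:energy}. Finally, as $\zeta\ge1$ and
$\max_k\eps D_k\le\delta$, \eqref{eq:almost} gives $y(t)\le y(r)+2\delta$
whenever $t\le r$. Therefore
$$\|\eps\ex-(u-h)\|=\|y-u\|\le2\delta,$$
and \eqref{eq:claim} follows from \eqref{eq:unif}.

\subsection{The lower bound}

Let $G$ be open. By Lemma~\ref{lem:regular}, it is enough to show that
\begin{equation}\label{eq:goal}
\liminf_{\eps\downarrow0}\eps^{\alpha'}\log\bP(\eps\ex\in G)\ge-I_\ex(f)
\end{equation}
for every regular $f\in G$ with $I_\ex(f)<\infty$. Fix $\kappa>0$. Let
$\varphi=f$ on $[0,1]$ and $\varphi(t)=-\kappa(t-1)$ on $[1,2]$, and let $w$
be the modulus of continuity of $\varphi$. Take $h$ from the minimal pair of
$f$, and extend it with slope $\kappa$ on $[1,2]$. Then
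Proposition~\ref{prop:tube} applies, with
$J=I_\ex(f)+c_\alpha\kappa^{\alpha'}$.

Given $\theta\in(0,1/4)$, choose $\eta$ such that
$$0<\eta<\min\Big\{\theta,\ \frac{\kappa\theta}2,\
\min_{[\theta,1-\theta]}f\Big\},$$
and suppose that $|\eps L-\varphi|\le\eta$ on $[0,2]$. We locate $g$ and $d$
by means of \eqref{eq:gd}. First, $-\eta\le\eps L_g\le0$, because
$\varphi\ge0$ on $[0,1/2]$. Next, $L>0$ on $[\theta,1-\theta]$, so
$g<\theta$ and $d>1-\theta$. Lastly,
$\eps L_{1+\theta}\le\eta-\kappa\theta<-\eta\le\eps L_g$, so $d<1+\theta$.
It follows that $|\zeta-1|\le2\theta$, and that
$|g+\zeta t-t|\le\theta$ for all $t\in[0,1]$. By \eqref{eq:ex},
$$|\zeta^{1/\alpha}\eps\ex_t-f(t)|
\le|\eps L_{g+\zeta t}-\varphi(g+\zeta t)|
+|\varphi(g+\zeta t)-\varphi(t)|+|\eps L_g|
\le2\theta+w(\theta).$$
Since $\zeta^{-1/\alpha}\le2$ and $|\zeta^{-1/\alpha}-1|\le4\theta$, we get
$$\|\eps\ex-f\|\le4\theta+2w(\theta)+4\theta\|f\| .$$
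The right-hand side does not depend on $\eps$, and tends to $0$ with
$\theta$. By \eqref{eq:unif}, we may therefore fix $\theta$ and $\eta$ so
that, for every $\eps$,
$$\Big\{\sup_{0\le t\le2}|\eps L_t-\varphi(t)|\le\eta\Big\}
\subset\{\eps\ex\in G\}.$$
By Proposition~\ref{prop:tube}, the left-hand side of \eqref{eq:goal} is at
least $-I_\ex(f)-c_\alpha\kappa^{\alpha'}$. Letting $\kappa\downarrow0$
proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
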